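# The Sharp Threshold for Binary Symmetric Channels on the Doubly Symmetric Binary Source

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $(X,Y)$ be a doubly symmetric binary source with crossover $p$. Let $\mathcal A(p)$ be the region of triples $(I(U;V),I(U;X),I(Y;V))$ attained by Markov chains $U-X-Y-V$ with binary $U,V$, and $\mathcal B(p)$ the region attained by binary symmetric channels. Pichler (2026) proved that the two regions have the same convex hull. We determine exactly when the convex hull can be dropped: $\mathcal A(p)=\mathcal B(p)$ if and only if $p^*\le p\le1-p^*$. The constant $p^*$ is the threshold of an explicit inequality in two variables, and $0.015<p^*\le0.0175$. This proves Conjecture 3 of Dikshtein, Ordentlich and Shamai (2022), with the best threshold that is independent of the rates. We also prove their Conjecture 2 for arbitrary finite output alphabets.

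## 1 Introduction

Apply a test channel to each component of a doubly symmetric binary source (DSBS). This paper finds the exact range of crossovers for which nothing is lost by using two binary symmetric channels (BSCs), whatever the rates.

**Removing the convex hull.** The identity $\mathcal A(p)=\mathcal B(p)$ goes back to a conjecture of Westover and O'Sullivan [1]. Pichler, Piantanida and Matz [2] refuted it at $p=0$ and conjectured the weaker identity $\operatorname{conv}\mathcal A(p)=\operatorname{conv}\mathcal B(p)$. Pichler [3, Thm. 3.1] proved the latter for every $p$. That theorem allows time-sharing, so it does not identify the best single pair of channels at given rates. Theorem 3.1 below shows that the original identity holds except for a short interval of crossovers at each end of $[0,1]$, and it determines these intervals.

**The double-sided information bottleneck.** Dikshtein, Ordentlich and Shamai [4] made three conjectures on the extremes of $I(U;V)$ at prescribed rates. The first is proved in [3]. The third says that BSCs are optimal once $p$ exceeds a threshold depending on the rates. It is supported by an asymptotic analysis as $p\to\frac12$ [4, Thm. 1] and is listed as open in [3]. It follows from Theorem 3.1. The second says that at $p=0$ two Z-channels minimise $I(U;V)$. It is proved in [3] for binary outputs, and Theorem 4.1 removes that restriction.

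**Related methods.** From [3] we take the bias representation, the hyperbolic coordinates, the integration by parts in Proposition 3.7 and the Hessian at a BSC pair. The last three are developed there for $p=0$. The first-order condition is the bitangency condition of Witsenhausen and Wyner [5]. Counting sign changes, and moving mass to the endpoints as in Section 4, are standard for Chebyshev systems [6]. The new ingredients are the comparison in Lemma 3.6 and the bounds on the skew derived from it.

**Numerical input.** The proof of Theorem 3.1 uses a few values of elementary functions, all listed in Appendix A. Unlike those of [3], the proofs have not been formalised.

**Organisation.** Section 2 fixes notation and outlines the argument. Section 3 determines the threshold, Section 4 treats the minimum at $p=0$, and Section 5 lists what remains open.

## 2 Setting, representation and outline

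### 2.1 The regions and the biases

Logarithms are natural. Let $X,Y$ be uniform on $\{\pm1\}$ with $P(X\ne Y)=p$. After changing the sign of $Y$ if necessary, $\mathbb E[XY]=\delta:=|1-2p|$.

A triple $(R_0,R_1,R_2)$ lies in $\mathcal A(p)$ if some chain $U-X-Y-V$ with binary $U,V$ satisfies
$$I(U;V)\ge R_0,\qquad I(U;X)\le R_1,\qquad I(Y;V)\le R_2.$$
It lies in $\mathcal B(p)$ if both channels can be taken to be BSCs.

Put $S:=\mathbb E[X\mid U]$ and $T:=\mathbb E[Y\mid V]$, and let $\bar S,\bar T$ be independent with the same laws. Let $f(z):=(1+z)\log(1+z)$, with even part $f_{\rm e}$ and odd part $f_{\rm o}$. Then $f_{\rm e}''(z)=1/(1-z^2)$. As in [3, Sec. 2.2], Bayes' rule gives, for any finite alphabets,
$$I(U;X)=\mathbb E f_{\rm e}(S),\qquad I(Y;V)=\mathbb E f_{\rm e}(T),\qquad I(U;V)=\mathbb E f(\delta\bar S\bar T).\tag{1}$$
We call the first two quantities the *rates* and the third the *value*. Every finitely supported mean-zero law on $[-1,1]$ is the law of $S$ for some channel. BSCs correspond to laws with atoms $\pm s$.

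### 2.2 Hyperbolic coordinates

For $m>0$ put
$$\tau_m(y):=\operatorname{artanh}(\tanh m\tanh y)=\frac12\log\frac{\cosh(y+m)}{\cosh(y-m)}=\frac12\int_{-m}^m\tanh(y+v)\,dv .$$
This function is odd, increasing, and concave on $[0,\infty)$. Its limits are $\pm m$, and $\tau_m'(y)=\sinh2m/(\cosh2m+\cosh2y)$. Write
$$A_m(z,u):=\tfrac12[\tau_m(z+u)+\tau_m(z-u)],\qquad B_m(z,u):=\tfrac12[\tau_m(z+u)-\tau_m(z-u)].$$

**Lemma 2.1.** *For $z,u>0$:*

1. $B_m(z,u)\ge\tau_m'(z)\tanh u$;
2. $B_m(z,u)\le\tau_m'(z)\,u$ *if* $z\le m$;
3. $0\le\tau_m(z)-A_m(z,u)\le\tau_m'(z)\,\dfrac{\sinh2z}{\cosh2m+\cosh2z}\,\sinh^2u$.

*Proof.* For (1), integrate $\frac12[\tanh(y+u)-\tanh(y-u)]\ge\operatorname{sech}^2y\,\tanh u$ over $y\in[z-m,z+m]$.

Let $C,Z,W$ denote $\cosh2m,\cosh2z,\cosh2w$, and put $\Delta:=C^2+2CZW+Z^2+W^2-1$. Then
$$\partial_wB_m(z,w)=\frac{(C+ZW)\sinh2m}{\Delta},\qquad-\partial_wA_m(z,w)=\frac{\sinh2m\sinh2z\sinh2w}{\Delta}.$$
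Integrate over $w\in[0,u]$. Claim (2) follows from
$$\Delta-(C+ZW)(C+Z)=(W-1)\bigl(Z(C-Z)+W+1\bigr)\ge0,$$
and (3) follows from $\Delta\ge(C+Z)^2$. ∎

Suppose $0<\delta<1$, and that $S$ and $T$ each have two distinct atoms in $(-1,1)$. Write
$$S\in\{\tanh(\xi\pm m)\},\qquad T\in\{-\tanh(\eta\pm n)\},\qquad|\xi|<m,\quad|\eta|<n.$$
We call $m,n$ the *half-widths* and $\xi,\eta$ the *skews*. The BSC pairs are those with $\xi=\eta=0$. The map $(S,T)\mapsto(-S,-T)$ negates both skews, and $(S,T)\mapsto(-T,-S)$ exchanges $(m,\xi)$ with $(n,\eta)$. Both maps preserve the value.

Put $L:=\operatorname{artanh}\delta$ and $h:=\tau_L$, so that
$$h'(y)=\frac{\delta}{1+(1-\delta^2)\sinh^2y}.$$
The half-widths and skews of $\delta S$ and $\delta T$ are
$$\hat m=A_L(m,\xi),\quad\hat\xi=B_L(m,\xi),\qquad\hat n=A_L(n,\eta),\quad\hat\eta=B_L(n,\eta).$$

We also need the functions
$$G(s):=\frac{(1-s^2)\operatorname{artanh}s}{s},\qquad c(\theta):=\theta\coth\theta,\qquad k(m):=\frac{2m}{3c'(m)} .$$
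The function $c$ is even and strictly convex, with $c'(\theta)=(\sinh2\theta-2\theta)/(\cosh2\theta-1)$. The function $G$ decreases from $G(0)=1$ to $0$ on $[0,1]$, since
$$\frac{1-G(s)}{s^2}=\int_0^1\frac{1-v^2}{1-v^2s^2}\,dv.\tag{2}$$

**Lemma 2.2.** *The function $k$ is even and strictly convex, with $k(0)=1$.*

*Proof.* With $a=2m$ we have $3k=a(\cosh a-1)/(\sinh a-a)$. Its second derivative in $a$, multiplied by $(\sinh a-a)^3$, equals
$$\bigl(2+\tfrac{a^2}2\bigr)\sinh2a-\tfrac52a\cosh2a-\tfrac32a+(a^2+4)(a\cosh a-\sinh a).$$
This is an odd power series without linear term. For odd $j\ge3$, the coefficient of $a^j/j!$ is
$$2^{j-3}(j^2-11j+16)+(j-1)(j^2-3j+4).$$
It vanishes for $j=3,5,7$, equals $336$ for $j=9$, and is positive for $j\ge11$. ∎

We shall use twice that a weighted harmonic mean of positive affine functions is concave. This follows from the Cauchy–Schwarz inequality.

### 2.3 Outline of the proof

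The threshold is obtained in four steps.

- **(A)** An explicit inequality detects BSC pairs that a small perturbation improves. We call them *unstable*.
- **(B)** An optimiser satisfies a first-order condition, which can be written in terms of $c$.
- **(C)** That condition bounds $\xi/\hat\eta$, the factor by which one side amplifies the skew of the other.
- **(D)** The noise damps the skew by the factor $\hat\xi/\xi$.

At an asymmetric optimiser the four factors, two on each side, multiply to $1$. We construct a BSC pair, in general with different rates, whose linearised factors have a larger product. That pair is unstable. So an asymmetric optimiser can exist only if some BSC pair is unstable.

## 3 The threshold

Call $(s,t)\in(0,1)^2$ *unstable at $\delta$* if, with $x:=\delta st$,
$$x^2\bigl(G(x)-G(s)\bigr)\bigl(G(x)-G(t)\bigr)<\bigl(1-G(x)\bigr)^2G(s)G(t).\tag{3}$$
For $\delta=1$ this is the saddle inequality of [3]. Define
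$$\delta^*:=\inf\{\delta\in(0,1]:\text{some pair is unstable at }\delta\},\qquad p^*:=\frac{1-\delta^*}2 .$$

**Theorem 3.1.** *We have $0.015<p^*\le0.0175$. For $p\in[0,1]$ the following are equivalent:*

1. $\mathcal A(p)=\mathcal B(p)$;
2. *no pair is unstable at $\delta=|1-2p|$;*
3. $p^*\le p\le1-p^*$.

*If these hold and $p\neq\frac12$, then for budgets $R_1,R_2\in(0,\log2)$ every pair of binary channels maximising $I(U;V)$ is a BSC pair.*

By [4, Prop. 3], for a DSBS the maximum of $I(U;V)$ under upper bounds on the two rates is attained with binary $U,V$. Theorem 3.1 therefore gives Conjecture 3 of [4] in the following form.

**Corollary 3.2.** *Let $p^*\le p\le\frac12$ and $s,t\in[0,1]$. Every chain $U-X-Y-V$ on finite alphabets with $I(U;X)\le f_{\rm e}(s)$ and $I(Y;V)\le f_{\rm e}(t)$ satisfies*
$$I(U;V)\le f_{\rm e}\bigl((1-2p)st\bigr).$$
*For each $p<p^*$ this fails for some $s,t$.*

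The rest of this section proves Theorem 3.1.

### 3.1 Step (A): an unstable pair is not optimal

**Lemma 3.3.** *If $(s,t)$ is unstable at $\delta\in(0,1]$, then $\mathcal A(p)\ne\mathcal B(p)$.*

*Proof.* We carry $\delta$ through the computation of [3, Sec. 4.3]. Give $S$ the atoms $\varepsilon_1\pm s$ and $T$ the atoms $\varepsilon_2\pm t$, with mean-zero weights. For smooth $\psi$,
$$\mathbb E\psi(S)=\begin{cases}\psi(s)+\frac12\varepsilon_1^2\bigl(\psi''(s)-2\psi'(s)/s\bigr)+O(\varepsilon_1^4),&\psi\text{ even},\\[2pt] \varepsilon_1\bigl(\psi'(s)-\psi(s)/s\bigr)+O(\varepsilon_1^3),&\psi\text{ odd}.\end{cases}$$
The first rate is restored to $f_{\rm e}(s)$ by changing $s$ by
$$-\frac{\varepsilon_1^2\,(1-2G(s))}{2sG(s)}+O(\varepsilon_1^4).$$
Restore the second rate in the same way. Now apply the two expansions to $f=f_{\rm e}+f_{\rm o}$ in (1). Up to higher order, the value minus $f_{\rm e}(x)$ is
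$$-\frac1{2(1-x^2)}\Bigl[\delta^2t^2\Bigl(\frac{G(x)}{G(s)}-1\Bigr)\varepsilon_1^2+2\delta\bigl(1-G(x)\bigr)\varepsilon_1\varepsilon_2+\delta^2s^2\Bigl(\frac{G(x)}{G(t)}-1\Bigr)\varepsilon_2^2\Bigr].$$
By (3) this quadratic form has negative determinant. Some perturbation therefore has value above $f_{\rm e}(x)$, which is the best value of a BSC pair at these rates. ∎

### 3.2 Step (B): the first-order condition

For $|\xi|<m$, $u\in\mathbb R$ and $z\ge0$, define the *residual*
$$R(m,\xi,u,z):=\int_{\xi-m}^{\xi+m}\frac{\tanh\sigma-\beta}{\cosh2(\sigma-\xi+u)+\cosh2z}\,d\sigma,\qquad\beta:=\frac{\tau_m(\xi)}m .$$
Here $\beta$ is the average of $\tanh$ over the range of integration.

**Lemma 3.4.** *Let $0<\delta<1$ and $R_1,R_2\in(0,\log2)$. Some pair of binary channels maximises the value within these budgets. In every such pair, each side has two distinct atoms in $(-1,1)$, and*
$$R(m,\xi,\xi-\hat\eta,\hat n)=0,\qquad R(n,\eta,\eta-\hat\xi,\hat m)=0.\tag{4}$$

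*Proof.* A maximiser exists by compactness. Its value is positive, so its atoms satisfy $s_2<0<s_1$ and $t_2<0<t_1$. The value is $\mathbb E\varphi(S)$ with $\varphi(s):=\mathbb Ef(\delta sT)$, and $\varphi''(s)$ is a positive multiple of
$$\frac1{(1+\delta t_1s)(1+\delta t_2s)}.$$
For any $\psi$, the mean-zero weights give
$$\partial_{s_1}\mathbb E\psi(S)=\frac{-s_2}{(s_1-s_2)^2}\int_{s_2}^{s_1}(s-s_2)\psi''(s)\,ds,\qquad-\partial_{s_2}\mathbb E\psi(S)=\frac{s_1}{(s_1-s_2)^2}\int_{s_2}^{s_1}(s_1-s)\psi''(s)\,ds .$$

Suppose $s_1=1$. Then $s_2>-1$, because $R_1<\log2$. Lowering $s_1$ by $\varepsilon$ saves rate of order $\varepsilon\log(1/\varepsilon)$ and costs only $O(\varepsilon)$ in value. Lowering $s_2$ by $\varepsilon\sqrt{\log(1/\varepsilon)}$ as well produces a feasible pair of larger value. Hence $s_1<1$, and in the same way all four atoms are interior.

The gradients of $\mathbb E\varphi(S)$ and $\mathbb Ef_{\rm e}(S)$ are non-zero, so at a maximiser they are proportional. Thus the densities on $[s_2,s_1]$ proportional to $\varphi''$ and to $1/(1-s^2)$ have the same mean. Under $s=\tanh\sigma$ the second density becomes uniform, and the first becomes proportional to $1/(\cosh2(\sigma-\hat\eta)+\cosh2\hat n)$. This gives the first equation in (4). The second follows by symmetry. ∎

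Let $\Phi(w,\theta)$ be the average of $c'$ over $[\theta-w,\theta+w]$, with $\Phi(0,\theta)=c'(\theta)$. It is real analytic, and odd and strictly increasing in $\theta$.

**Lemma 3.5.** *The residual $R(m,\xi,u,z)$ has the sign of*
$$\Phi\bigl(A_m(z,u),\,\tau_m(\xi)-B_m(z,u)\bigr)-\Phi\bigl(m,\tau_m(\xi)\bigr).$$

*Proof.* Let $s_{1,2}=\tanh(\xi\pm m)$. Consider the densities on $[s_2,s_1]$ proportional to
$$\frac1{(1-s\tanh v_+)(1-s\tanh v_-)}.$$
The residual is a positive multiple of the mean for $v_\pm=\xi-u\pm z$ minus the mean for $v_\pm=\pm\infty$.

Map $[s_2,s_1]$ increasingly and affinely onto $y\in[-1,1]$. Then $1-s\tanh v$ becomes a positive multiple of $1-y\tanh\theta$, where
$$\theta=\frac12\log\frac{1-s_2\tanh v}{1-s_1\tanh v}=\tau_m(\xi)-\tau_m(\xi-v).$$
By partial fractions, the mean of $y$ is $(c(\theta_+)-c(\theta_-))/(\theta_+-\theta_-)$, read as a derivative if $\theta_+=\theta_-$. The two choices of $v_\pm$ give $\theta_\pm=\tau_m(\xi)-B_m(z,u)\pm A_m(z,u)$ and $\theta_\pm=\tau_m(\xi)\pm m$. ∎

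### 3.3 Step (C): amplification of the skew

Near $\theta=0$ we have
$$\Phi(w,\theta)=\frac{2\theta}{3k(w)}+O(\theta^3).\tag{5}$$
The next lemma lets us replace $\Phi$ by this linear term, however large $\theta$ is.

**Lemma 3.6 (Comparison).** *Let $0\le w_1\le w$ and $\theta>0$. If $\Phi(w_1,\theta_1)\ge\Phi(w,\theta)$, then $\theta_1/k(w_1)\ge\theta/k(w)$.*

*Proof.* It suffices to show that $w\mapsto\Phi(w,\chi k(w))$ is non-decreasing for each $\chi>0$. Indeed, the choice $\chi=\theta/k(w)$ then gives $\Phi(w_1,\chi k(w_1))\le\Phi(w_1,\theta_1)$, which is the claim.

In the variables $a=2w$ and $b=2\theta$,
$$\Phi=\frac{bq(a)-\sinh b}{\cosh a-\cosh b},\qquad q(a):=\frac{\sinh a}a .$$
Fix $a>0$ and put $e:=k'(w)/(2k(w))>0$. We must show that
$$E(b):=(\cosh a-\cosh b)^2\bigl(\partial_a\Phi+eb\,\partial_b\Phi\bigr)$$
is non-negative for $b>0$. Differentiation gives
$$\begin{aligned}E(b)={}&bq'(\cosh a-\cosh b)-(bq-\sinh b)\sinh a\\&+eb\bigl[q(\cosh a-\cosh b+b\sinh b)+1-\cosh a\cosh b\bigr].\end{aligned}$$
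So $E$ is a linear combination of $b$, $\sinh b$, $b\cosh b$ and $b^2\sinh b$. The last has coefficient $eq>0$, so $E$ is positive for large $b$.

By (5), the power series of $E$ has no linear term. For odd $j\ge3$, the coefficient of $b^j/j!$ is a quadratic polynomial in $j$. The coefficients therefore change sign at most twice. By Descartes' rule of signs for power series [7, Part V, Ch. 1], $E$ has at most two positive zeros, counted with multiplicity.

Since $\Phi$ is analytic, $E$ vanishes to order at least two at $b=a$. That zero is therefore exactly double, and there is no other. Hence $E\ge0$. ∎

Lemmas 3.5 and 3.6 together show that, for $0<\xi<m$,
$$R(m,\xi,u,z)\ge0\quad\Longrightarrow\quad B_m(z,u)\le\tau_m(\xi)\Bigl(1-\frac{k(A_m(z,u))}{k(m)}\Bigr).\tag{6}$$

**Proposition 3.7.** *If $0<\xi<m$, $z>0$ and $R(m,\xi,u,z)=0$, then $\xi\le k(m)(\xi-u)$.*

*Proof.* Since $k\ge1$, we may assume $u>0$. Put $v:=\xi-u$. Let
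$$N(\sigma):=\int_{\xi-m}^\sigma(\beta-\tanh y)\,dy$$
on $[\xi-m,\xi+m]$, and $N:=0$ elsewhere. This function is continuous, and positive inside that interval. Integration by parts gives, for every $\zeta\ge0$,
$$R(m,\xi,u,\zeta)=-2\int_0^\infty\frac{D(w)\sinh2w}{(\cosh2w+\cosh2\zeta)^2}\,dw,\qquad D(w):=N(v+w)-N(v-w).$$
For $w\ge m-u$ we have $D(w)=N(v+w)\ge0$, with strict inequality just below $m+u$. For $0\le w\le m-u$,
$$D(w)=2\beta w-2\operatorname{artanh}(\tanh v\tanh w).$$

If $v\le0$, then $D\ge0$ and the residual cannot vanish. So $v>0$, and $D$ is convex on $[0,m-u]$ with $D(0)=0$. Consequently there is a point $w_0$ such that $D\le0$ before $w_0$ and $D\ge0$ after it.

Passing from $\zeta=z$ to $\zeta=0$ multiplies the integrand by a positive decreasing function of $w$. Hence $R(m,\xi,u,0)\ge0$. Now (6) at $z=0$ and the concavity of $\tau_m$ yield
$$\tau_m(u)\le\Bigl(1-\frac1{k(m)}\Bigr)\tau_m(\xi)\le\tau_m\Bigl(\xi-\frac{\xi}{k(m)}\Bigr).$$
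Since $\tau_m$ is increasing, the claim follows. ∎

The constant $k(m)$ does not depend on $z$, and it is slightly too large to give the exact threshold. Linearising (6) in $\xi$ and $u$ suggests the right one. Define $\kappa$ and $K$ by
$$\kappa(m,z):=\frac{\tanh m}{\tau_m'(z)}\Bigl(1-\frac{k(\tau_m(z))}{k(m)}\Bigr)>0,\qquad \frac1{K(m,z)}:=1-\kappa(m,z) .$$

**Lemma 3.8.** *For $m,z>0$, the ratio $k(m)/K(m,z)$ is at least $1$ and is non-decreasing in $m$. For $0<\delta<1$, the pair $(\tanh m,\tanh n)$ is unstable if and only if*
$$K(m,h(n))\,K(n,h(m))\,h'(m)\,h'(n)>1.\tag{7}$$

*Proof.* Put $s=\tanh m$ and
$$P(s^2):=(1-s^2)k(m)=\frac23\cdot\frac{s^2G(s)}{1-G(s)}=\frac23\Bigl(\frac{s^2}{1-G(s)}-s^2\Bigr).$$
By (2), $P$ is a harmonic mean of affine functions minus a linear function, so it is concave. With $r=\tanh z$ we have $\tau_m'(z)=s(1-r^2)/(1-s^2r^2)$. Therefore
$$\frac{k(m)}{K(m,z)}=\frac{P(s^2r^2)-r^2P(s^2)}{1-r^2}.$$
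The right side equals $1$ at $s=0$. It is non-decreasing in $s^2$ because $P'$ is non-increasing.

Now take $r=\delta t$ with $t=\tanh n$, and put $x=\delta st$. The same formula gives
$$\frac1{K(m,h(n))}=\frac{\delta^2t^2(1-s^2)}{1-\delta^2t^2}\cdot\frac{G(x)-G(s)}{G(s)(1-G(x))},$$
while $h'(n)=\delta(1-t^2)/(1-\delta^2t^2)$. Combining these with their mirror images, the product in (7) equals the right side of (3) divided by its left side. ∎

**Proposition 3.9.** *In Proposition 3.7, assume also that $m\le1.55$ and $\tanh z\le0.97\tanh1.55$. Then $\xi\le K(m,z)(\xi-u)$.*

*Proof.* Write $\kappa=\kappa(m,z)$ and $\kappa_0:=1-1/k(m)$. Suppose for contradiction that $u>\kappa\xi$. By Proposition 3.7, $u\le\kappa_0\xi<0.368$.

By convexity of $k$ and Lemma 2.1(3),
$$k(A_m(z,u))\ge k(\tau_m(z))-k'(m)\bigl[\tau_m(z)-A_m(z,u)\bigr].$$
Insert this in (6), apply Lemma 2.1(1) and (3), and divide by $\tau_m'(z)$. This gives
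$$\tanh u\le\frac{\tau_m(\xi)}{\tanh m}\bigl(\kappa+\gamma\sinh^2u\bigr),\qquad\gamma:=\frac{k'(m)\tanh m}{k(m)}\cdot\frac{\sinh2z}{\cosh2m+\cosh2z}.$$
We now use $\kappa\xi<u\le\kappa_0\xi$, together with $u\coth u\le1+u^2/3$ and $\sinh u\cosh u\le1.093u$ for $u<0.368$. It follows that
$$\frac{\xi\tanh m}{\tau_m(\xi)}<u\coth u+\gamma\xi\sinh u\cosh u\le1+\Bigl(\frac{\kappa_0^2}3+1.093\,\gamma\kappa_0\Bigr)\xi^2.\tag{8}$$

For a lower bound on the left side, note that
$$\frac{\tau_m'(w)}{\tanh m}=\frac1{1+\sinh^2w/\cosh^2m}\le\frac1{1+w^2/\cosh^2m}.$$
So the left side of (8) is at least $y/\arctan y$, where $y:=\xi/\cosh m<2/3$. The function $y/\arctan y=\bigl(\int_0^1dv/(1+v^2y^2)\bigr)^{-1}$ is concave in $y^2$. Its values at $y=0$ and $y=2/3$ show that it is at least $1+0.3y^2$ in between. Thus (8) implies
$$0.3<\frac{\kappa_0^2\cosh^2m}3+1.093\,k'(m)\,\frac{k(m)-1}{k(m)^2}\,\tanh m\,\frac{\sinh2z\,\cosh^2m}{\cosh2m+\cosh2z}.$$
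Because $k(m)<2$, every factor on the right is non-decreasing in $m$ and in $z$. At the largest permitted values the right side is less than $0.114+0.181=0.295$. This is a contradiction. ∎

### 3.4 Step (D): damping of the skew

For $0\le\xi<m$, put $\lambda(m,\xi):=k(m)\,\hat\xi/\xi$, with $\lambda(m,0):=k(m)h'(m)$.

**Lemma 3.10.** *If $\delta\le0.965$, then $\lambda<1$. If $\delta\le0.97$, then $\lambda<1.02$, and $\lambda<0.98$ whenever $m\ge1.55$.*

*Proof.* The ratio $\hat\xi/\xi$ is the average of $h'$ over $[m-\xi,m+\xi]$. It increases with $\delta$ and decreases with $m$. So it suffices to treat $\delta=0.965$ and $\delta=0.97$. In both cases $2<L<2.1$.

*The range $m\ge2.5$.* Take $\delta=0.97$. Since $h'$ decreases on $[0,\infty)$, its average is at most $h(m)/m$ on the left half of the interval, and at most $h'(m)$ on the right half. Hence
$$\lambda\le\frac{h(m)+mh'(m)}{3c'(m)}.$$
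The denominator increases. The numerator has derivative
$$2h'(m)\Bigl[1-\frac{m\sinh2m}{\cosh2L+\cosh2m}\Bigr]<0.$$
The value at $m=2.5$ gives $\lambda<0.944$.

*The range $2\le m\le2.5$.* Monotonicity in $m$ and Lemma 2.1(2) give $\lambda\le k(2.5)h'(2)<0.963$ for $\delta=0.97$.

*The range $m\le2$.* By Lemma 2.1(2), $\lambda(m,\xi)\le\lambda(m,0)$. With $a=2m$, the inequality $\lambda(m,0)<\ell$ is equivalent to
$$0<3(\sinh a-a)(\cosh2L+\cosh a)-\frac{\sinh2L}\ell\,a(\cosh a-1)=\sum_{j\ge3\text{ odd}}b_j\frac{a^j}{j!},$$
where
$$b_j=3\cosh2L+3\cdot2^{j-1}-3j-\frac{j\sinh2L}{\ell}.$$
We need the three cases $(\delta,\ell)=(0.965,1)$, $(0.97,1.02)$ and $(0.97,0.98)$. In each of them only $b_5$ is negative. So the series divided by $a^3$ is a convex function of $y=a^2$.

In the first two cases this function is bounded below, respectively, by
$$\begin{aligned}q_1(y)&=0.508-0.193y+0.0116y^2+0.00157y^3,\\q_2(y)&=0.829-0.245y+0.0087y^2+0.0015y^3+0.00006y^4.\end{aligned}$$
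Both polynomials are convex for $y\ge0$. Their tangent lines at $4.4$ and $5.2$, respectively, are positive for $y\ge0$ (Appendix A).

In the third case, $\lambda(1,0)>1$ and $\lambda(1.55,0)<0.98$. So the convex function is negative at $m=1$ and positive at $m=1.55$. It therefore stays positive for $m\ge1.55$. ∎

The next lemma compares a skewed channel with the BSC that has the same half-width after the noise is applied.

**Lemma 3.11.** *Let $0.965\le\delta\le0.97$ and $0<\xi<m\le1.55$. Define $m_0>0$ by $h(m_0)=\hat m$. Then, for every $z>0$,*
$$K(m,z)\,\frac{\hat\xi}\xi<K(m_0,z)\,h'(m_0).$$

*Proof.* By Lemma 2.1(3), $m_0\le m$. With $r=e^{-2L}$, the inverse of $h$ is
$$H(y)=\frac12\log\frac{\sinh(L+y)}{\sinh(L-y)}=y+\sum_{j\ge1}\frac{r^j}j\sinh2jy,\qquad|y|<L.$$
Since $m\pm\xi=H(\hat m\pm\hat\xi)$, we have
$$\begin{aligned}\xi-\hat\xi H'(\hat m)&=\sum_{j\ge1}\frac{r^j}j\cosh(2j\hat m)\,\bigl(\sinh2j\hat\xi-2j\hat\xi\bigr),\\m-m_0&=\sum_{j\ge1}\frac{r^j}j\sinh(2j\hat m)\,\bigl(\cosh2j\hat\xi-1\bigr).\end{aligned}$$
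Each term of the first series exceeds $c'(j\hat\xi)\ge c'(\hat\xi)$ times the corresponding term of the second.

Now $\hat\xi<L/2<1.05$, so $c'(\hat\xi)/\hat\xi=2/(3k(\hat\xi))>0.58$. Also $1/H'(\hat m)=h'(m_0)\ge h'(1.55)>0.715$. Therefore
$$h'(m_0)\,\frac{\xi}{\hat\xi}>1+0.41\,(m-m_0).$$
On the other hand, $k'(1.55)<0.39$ and $k(m_0)\ge1$. By Lemma 3.8 and the convexity of $k$,
$$\frac{K(m,z)}{K(m_0,z)}\le\frac{k(m)}{k(m_0)}\le1+0.39\,(m-m_0).$$
The two displays give the claim. ∎

### 3.5 Proof of Theorem 3.1

*The set of unstable $\delta$.* Suppose $(s,t)$ is unstable at $\delta$, and let $\delta<\delta_1\le1$. Then $(s\delta/\delta_1,t)$ is unstable at $\delta_1$, because $x$ is unchanged while $G(s)$ increases. Since (3) is strict, the set of $\delta$ admitting an unstable pair is also relatively open.

At $\delta=0.97$ the pair $(0.72,0.72)$ is unstable (Appendix A). For $\delta\le0.965$, Lemmas 3.8 and 3.10 bound the product in (7) by $\lambda(m,0)\lambda(n,0)<1$, so no pair is unstable. Hence the set is $(\delta^*,1]$ with $0.965\le\delta^*<0.97$. This proves the bounds on $p^*$ and the equivalence of (2) and (3). Lemma 3.3 shows that (1) implies (2).

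*Optimality of BSCs.* Let $\delta\le\delta^*$. If $\delta=0$ or a budget is zero, the value is zero. If a budget is at least $\log2$, a BSC pair is optimal by data processing and Mrs. Gerber's lemma [8]. Otherwise take a maximiser as in Lemma 3.4, and suppose it is not a BSC pair.

By the two symmetries of Section 2.2 we may assume $\xi>0$. Proposition 3.7 and (4) give $\xi\le k(m)\hat\eta$. So $\eta>0$, and in the same way $\eta\le k(n)\hat\xi$. Multiplying these inequalities yields
$$\lambda(m,\xi)\,\lambda(n,\eta)\ge1.$$
By Lemma 3.10 this forces $\delta>0.965$. Since $1.02\cdot0.98<1$, it also forces $m,n<1.55$.

By Lemma 2.1(3), both $\tanh\hat m$ and $\tanh\hat n$ are then at most $0.97\tanh1.55$. Proposition 3.9 applies on both sides and gives
$$\xi\le K(m,\hat n)\,\hat\eta,\qquad\eta\le K(n,\hat m)\,\hat\xi.$$
Define $m_0,n_0$ by $h(m_0)=\hat m$ and $h(n_0)=\hat n$. By Lemma 3.11,
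$$1\le K(m,\hat n)\frac{\hat\xi}\xi\cdot K(n,\hat m)\frac{\hat\eta}\eta<K(m_0,h(n_0))\,K(n_0,h(m_0))\,h'(m_0)\,h'(n_0).$$
By Lemma 3.8, the pair $(\tanh m_0,\tanh n_0)$ is unstable. This contradicts $\delta\le\delta^*$. Hence every maximiser is a BSC pair, and $\mathcal A(p)=\mathcal B(p)$. ∎

## 4 The minimum at $p=0$ for arbitrary alphabets

In this section $Y=X$. A *Z-channel* is a binary channel that always maps the input $+1$ to the same output letter. Z-channels attain every rate in $[0,\log2]$.

**Theorem 4.1.** *Let $U-X-V$ be a Markov chain on finite alphabets. Let $U^*,V^*$ be the conditionally independent outputs of two Z-channels with $I(U^*;X)\le I(U;X)$ and $I(V^*;X)\le I(V;X)$. Then $I(U;V)\ge I(U^*;V^*)$.*

At equal rates this says that two Z-channels maximise $I(X;U,V)$, which is Conjecture 2 of [4]. The proof first reduces each channel to an asymmetric erasure channel.

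**Lemma 4.2.** *For every bias law $S$ there is a bias law $S_0$, supported on $\pm1$ and at most one further point, that has the same rate and satisfies $\mathbb Ef(\bar S_0\bar T)\le\mathbb Ef(\bar S\bar T)$ for every $T$.*

*Proof.* Let $\Gamma(x,s):=\frac12(1+\min\{x,s\})(1-\max\{x,s\})$ and $g_S(x):=\mathbb E\,\Gamma(x,S)$. Suppose $\psi$ is convex and continuous on $[-1,1]$, and smooth in the interior. Then
$$\mathbb E\psi(S)=\frac{\psi(1)+\psi(-1)}2-\int_{-1}^1g_S(x)\psi''(x)\,dx.\tag{9}$$
We may assume that $S$ has an interior atom.

Let $d\omega:=dx/(1-x^2)$. The mean of the measure $g_S\,d\omega$ is a weighted average of the means of the measures $\Gamma(\cdot,s)\,d\omega$, taken over the interior atoms $s$. By continuity there are $s_0\in(-1,1)$ and $w>0$ such that $D:=g_S-w\Gamma(\cdot,s_0)$ is $\omega$-orthogonal to $1$ and to $x$.

The function $D$ vanishes at $\pm1$ and is concave on each side of $s_0$. So either $D\equiv0$, or $D$ is negative on an interval $(x_1,x_2)$ and non-negative elsewhere. In the second case, orthogonality to $x-x_1$ and $x-x_2$ forces $-1<x_1<x_2<1$.

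Thus $D\ge0$ near $\pm1$. Since $g_S(x)\le\frac12(1-|x|)$, this gives $w(1\pm s_0)\le1$. Put mass $w$ at $s_0$ and masses $\frac12(1-w(1\pm s_0))$ at $\pm1$. This defines a mean-zero law $S_0$ with $g_{S_0}=w\Gamma(\cdot,s_0)$. By (9) it has the same rate as $S$.

For $\varphi(s):=\mathbb Ef(sT)$, the function
$$Q(x):=(1-x^2)\varphi''(x)=\mathbb E\Bigl[1-xT-\frac{1-T^2}{1+xT}\Bigr]$$
is concave. Subtracting from $Q$ the affine function that agrees with it at $x_1$ and $x_2$ shows that $\int QD\,d\omega\le0$. By (9), $\mathbb E\varphi(S_0)\le\mathbb E\varphi(S)$. ∎

*Proof of Theorem 4.1.* A Z-channel of smaller rate is a degraded version of one of larger rate. So we may assume that the rates are equal, and also that they are below $\log2$.

Apply Lemma 4.2 to each side in turn. Each channel now either reveals $X$ or outputs an erasure. Write the erasure probabilities given $X=\pm1$ as $\rho_ie^{\pm y_i}$, for $i=1,2$. Then
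$$H(X|U)=\rho_1J(y_1),\qquad H(X|V)=\rho_2J(y_2),\qquad H(X|U,V)=\rho_1\rho_2J(y_1+y_2),$$
where
$$J(y):=\cosh y\,\bigl(\log2-f_{\rm e}(\tanh y)\bigr)=\int_{\mathbb R}\frac{e^{-|y-v|}}{2\cosh v}\,dv .$$
The integral comes from $\log2-f_{\rm e}(s)=\int\Gamma(\cdot,s)\,d\omega$ under $x=\tanh v$. As a convolution of even log-concave functions, $J$ is even and log-concave.

At fixed rates, minimising $I(U;V)=\log2-H(X|U)-H(X|V)+H(X|U,V)$ means minimising
$$\log\frac{J(y_1+y_2)J(0)}{J(y_1)J(y_2)}=\int_0^{y_1}\!\!\int_0^{y_2}(\log J)''(a+b)\,db\,da.\tag{10}$$
The constraint $\rho_ie^{|y_i|}\le1$ says that $e^{-|y_i|}J(y_i)$ is at least the prescribed conditional entropy. By the integral formula, $e^{-y}J(y)$ decreases strictly from $\log2$ to $0$ on $[0,\infty)$. So the constraint reads $|y_i|\le y_i^*$, and $y_i=y_i^*$ is the Z-channel.

The integrand in (10) is non-positive. Hence the minimum is attained at $(y_1^*,y_2^*)$. ∎

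## 5 Conclusion

For $p^*\le p\le1-p^*$, the identity $\operatorname{conv}\mathcal A(p)=\operatorname{conv}\mathcal B(p)$ of [3] holds without the convex hulls, and for every other $p$ they are needed. Together with [3], Corollary 3.2 and Theorem 4.1 settle all three conjectures of [4] with no restriction on the finite output alphabets.

The constant $p^*$ is characterised exactly by (3), but we have enclosed it only in $(0.015,0.0175]$. Evaluating (3) suggests that instability first appears near $s=t=0.72$, which would give $p^*\approx0.0153$. We have not proved this. For $0<p<p^*$ it also remains open at which rates BSCs are optimal, and what the optimal channels are at the other rates.

## A Numerical data

All values are rounded to the last digit shown.

**Values of $c'$, $k$ and $h'$.** The last column is for $\delta=0.97$.

| $m$ | $c'(m)$ | $k(m)$ | $h'(m)$ |
|---|---|---|---|
| 1 | 0.58897 | 1.13191 | 0.89680 |
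| 1.05 | 0.61122 | 1.14526 | |
| 1.55 | 0.78807 | 1.31122 | 0.74668 |
| 2 | | | 0.54574 |
| 2.5 | 0.94527 | 1.76316 | 0.30664 |

For $\delta=0.97$ we have $L=2.0923$ and $h(2.5)=1.9092$. For $\delta=0.965$ we have $L=2.014$ and $h'(1.55)=0.7158$.

**Proposition 3.9.** At $m=1.55$ and $\tanh z=0.97\tanh m$:
$$\kappa_0=0.23735,\qquad k'(m)=0.38814,\qquad\tanh m=0.91379,$$
$$\cosh^2m=6.06075,\qquad\frac{\sinh2z}{\cosh2m+\cosh2z}=0.42517.$$
Also $(2/3)/\arctan(2/3)=1.13378>1+0.3\cdot\frac49$.

**Lemma 3.10.** The first coefficients are as follows. For $j\ge9$ they are positive, because $3\cdot2^{j-1}>37j$.

| $(\delta,\ell)$ | $b_3$ | $b_5$ | $b_7$ | $b_9$ | $b_{11}$ |
|---|---|---|---|---|---|
| $(0.965,\,1)$ | 3.05 | −23.07 | 58.80 | 572.7 | 2815 |
| $(0.97,\,1.02)$ | 4.98 | −29.39 | 44.25 | 549.9 | 2784 |
| $(0.97,\,0.98)$ | 1.04 | −35.96 | 35.05 | 538.1 | 2769 |

The tangent data are $q_1(4.4)=0.0171$, $q_1'(4.4)=0.0003$, $q_2(5.2)=0.0450$ and $q_2'(5.2)=0.0009$. For $\delta=0.97$ we have $\lambda(1,0)=1.0151$ and $\lambda(1.55,0)=0.9791$.

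**An unstable pair.** For $\delta=0.97$ and $s=t=0.72$, we have $x=0.502848$, $G(s)=0.60711$ and $G(x)=0.82183$. Hence
$$x\bigl(G(x)-G(s)\bigr)=0.10797<0.10817=\bigl(1-G(x)\bigr)G(s),$$
and squaring gives (3).
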